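\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Sg}{\mathfrak{S}}
\newcommand{\js}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\sumb}{\sum_{n\equiv b\,(8)}}

\begin{document}

\title{The Rankin--Selberg problem for sums of three squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We prove a two-term asymptotic formula for $\sum_{n\le x}r_3(n)^2$ with
  remainder $O(x^{5/4+\varepsilon})$; the Rankin--Selberg method gives the
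  exponent $14/9$. It follows that the rational planes in $\mathbb Q^4$ of
  height at most $B$ can be counted with error $O(B^{5/2+\varepsilon})$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $r_3(n)$ be the number of $\mathbf v\in\mathbb Z^3$ with $|\mathbf v|^2=n$,
and put
\[
  \mathcal S(x):=\sum_{1\le n\le x}r_3(n)^2,\qquad
  \Delta(x):=\mathcal S(x)-\frac{8\pi^4}{21\zeta(3)}\,x^2+\frac{64\log 2}{\pi}\,x^{3/2}.
\]
Estimating $\Delta(x)$ is the Rankin--Selberg problem for the cube of Jacobi's
theta function.

In 1992, M\"uller \cite{Muller} used the Rankin--Selberg method for non-cuspidal
forms to prove an asymptotic formula for $\mathcal S(x)$ which amounts to
\[
  \Delta(x)\ll x^{14/9}.
\]
The leading constant was conjectured by Wagon and confirmed by Crandall; see
Choi--Kumchev--Osburn \cite{CKO}. For the closely related moments of class
numbers, Jutila \cite{Jutila73} saved a factor $x^{1/2-\varepsilon}$ over the
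main term, which here corresponds to the exponent $3/2$. Very recently,
Wurzinger \cite{Wurzinger} established the secondary term in the essentially
equivalent problem of counting rational planes in $\mathbb Q^4$. For smoothly
weighted counts on quadrics, secondary terms go back to Getz \cite{Getz}. We
therefore claim no novelty for the term of order $x^{3/2}$, and our subject is
the size of the remainder. (We have seen only part of \cite{Wurzinger} and do
not quote its error term.) Our main result is as follows.

\begin{theorem}\label{thm:main}
  For every $\varepsilon>0$ we have $\Delta(x)\ll_\varepsilon x^{5/4+\varepsilon}$.
\end{theorem}

As Chamizo and Iwaniec \cite{CI} do in the sphere problem, we separate a
smoothed long sum from short sums near the endpoint. The long sum is treated by
the class number formula and Poisson summation, following Soundararajan
\cite{Sound}; Poisson summation is also the source of the secondary term in
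\cite{Wurzinger}. The dual sum factors as the square of a quadratic
$L$-function, and this lets us smooth over intervals as short as $x^{1/2}$.

The main point is the removal of the smoothing. Using only the size or the
positivity of $r_3(n)^2$, one would reach the exponent $4/3$. We use instead
the positivity of the squared difference between $r_3(n)$ and a truncated
singular series, with a truncation that depends on the length of the short sum.
This square is opened as in Linnik's dispersion method. On long intervals,
mean square approximation by the truncated singular series already appears
in \cite{CKO}.

\begin{remark}
  We do not determine the true order of $\Delta(x)$. The jumps of
  $\mathcal S(x)$ show that the exponent cannot be smaller than $1$.
\end{remark}

The height of a plane $V\subset\mathbb Q^4$ is the covolume of
$V\cap\mathbb Z^4$. Let $P(B)$ count the planes of height at most $B$. Schmidt
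\cite{Schmidt} found the leading term of $P(B)$, with error $O(B^{7/2})$.

\begin{corollary}\label{cor:planes}
  We have
  \[
    P(B)=\frac{15}{2\zeta(3)}\,B^4-\frac{16\log2}{\pi\zeta(3)}\,B^3
    +O_\varepsilon(B^{5/2+\varepsilon}).
  \]
\end{corollary}

Both statements come from a formula for residue classes modulo $8$. Recall that
$r_3(4n)=r_3(n)$, and that $r_3(n)=0$ for $n\equiv7\pmod 8$. For
$b\in\{1,2,3,5,6\}$ let
\[
  \sigma_b:=\frac1{64}\,\#\{\mathbf v \bmod 8:\ |\mathbf v|^2\equiv b \ (8)\}
  =\begin{cases}3/2,& b=1,2,5,6,\\ 1,& b=3,\end{cases}
\]
and for $n\equiv b\pmod 8$ define $\Sg(n)$ by
\begin{equation}\label{eqn:defS}
  r_3(n)=2\pi\sigma_b\sqrt n\,\Sg(n).
\end{equation}
Finally, set
\[
  c:=\sum_{q\ \mathrm{odd}}\frac{\varphi(q)}{q^3}=\frac{\pi^2}{7\zeta(3)}.
\]

\begin{theorem}\label{thm:classes}
  For $b\in\{1,2,3,5,6\}$ we have
  \[
    \sum_{\substack{n\le x\\ n\equiv b\,(8)}}\Sg(n)^2
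    =\frac c8\,x-\frac{6\log2}{\pi^3\sigma_b}\,x^{1/2}
    +O_\varepsilon(x^{1/4+\varepsilon}).
  \]
\end{theorem}

Section \ref{sec:prelim} collects the classical tools. Theorem
\ref{thm:classes} is proved in \S\ref{sec:proof}, and Theorem \ref{thm:main} and
Corollary \ref{cor:planes} are deduced from it in \S\ref{sec:deduce}.

\medskip
\textbf{Notation.}
The value of $\varepsilon>0$ may change from line to line, and implied constants
may depend on it. We write $e(y)=e^{2\pi iy}$ and
$\zeta_2(s)=(1-2^{-s})\zeta(s)$. The divisor function is $d(n)$, and $c_q(n)$ is
Ramanujan's sum. The letter $q$ always denotes an odd positive integer, and $p$
an odd prime. Our transforms are
\[
  \hat F(\xi)=\int_{\mathbb R}F(y)e(\xi y)\dd y,\qquad
  \tilde F(s)=\int_0^\infty F(y)y^{s-1}\dd y .
\]

\section{Preliminaries}\label{sec:prelim}

From now on $b\in\{1,2,3,5,6\}$ is fixed.

\subsection{The class number formula}

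Let $H(n)$ be the Hurwitz class number. Gauss proved that $r_3(n)=12H(4n)$ for
$n\equiv1,2\pmod4$ and $r_3(n)=24H(n)$ for $n\equiv3\pmod 8$. Sorting binary
forms by their content and applying Dirichlet's class number formula, we obtain
for $n\equiv b\pmod 8$
\begin{equation}\label{eqn:cnf}
  \Sg(n)=\frac8{\pi^2}\sum_{f^2\mid n}\frac{L(n/f^2)}{f},
  \qquad L(m):=\sum_{q}\js{-m}{q}\frac1q .
\end{equation}
Every $f$ here is odd, since $4\nmid n$. In particular $\Sg(n)\ll n^\varepsilon$,
and $r_3(n)\ll n^{1/2+\varepsilon}$ for all $n\ge1$.

\subsection{Gauss sums and Poisson summation}

Let $\epsilon_q=1$ or $i$ according as $q\equiv1$ or $3\pmod4$, and put
\[
  G_h(q):=\epsilon_q^{-1}\sum_{a\bmod q}\js aq e\Big(\frac{ah}q\Big).
\]

\begin{lemma}\label{lemma:gauss}
  The function $G_h(q)$ is multiplicative in $q$. If $p^\alpha\,\|\,h$ (with
  $\alpha=\infty$ for $h=0$), then
  \[
    G_h(p^j)=\begin{cases}
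      \varphi(p^j), & j\le\alpha,\ j\text{ even},\\
      -p^\alpha, & j=\alpha+1,\ j\text{ even},\\
      \js{h/p^\alpha}{p}p^{\alpha+1/2}, & j=\alpha+1,\ j\text{ odd},\\
      0,&\text{otherwise}.
    \end{cases}
  \]
\end{lemma}

\begin{proof}
  See \cite[Lemma 2.3]{Sound}.
\end{proof}

\begin{lemma}\label{lemma:poisson}
  For $\Phi\in C_c^\infty(0,\infty)$ we have
  \[
    \sum_{m\equiv b\,(8)}\js{-m}q\Phi(m)
    =\frac{e(1/8)}{8q}\sum_{h\in\mathbb Z}e\Big(-\frac{(1+bh)q}8\Big)G_h(q)\,
    \hat\Phi\Big(\frac h{8q}\Big).
  \]
  Moreover, for $\xi\neq0$ and $\sigma>0$,
  \begin{equation}\label{eqn:mellin}
    \hat\Phi(\xi)=\frac1{2\pi i}\int_{(\sigma)}\tilde\Phi(1-u)\Gamma(u)
    e^{\pi i u\sgn(\xi)/2}(2\pi|\xi|)^{-u}\dd u .
  \end{equation}
\end{lemma}

\begin{proof}
  Apply Poisson summation modulo $8q$. By the Chinese remainder theorem and
  $q^2\equiv1\pmod8$,
  \[
    \sum_{\substack{a\bmod 8q\\ a\equiv b\,(8)}}\js{-a}q e\Big(-\frac{ah}{8q}\Big)
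    =e\Big(-\frac{bhq}8\Big)\js2q\epsilon_q\,G_h(q),
  \]
  and $\js2q\epsilon_q=e((1-q)/8)$. For \eqref{eqn:mellin}, integrate
  $e^{-zy}=\frac1{2\pi i}\int_{(\sigma)}\Gamma(u)(zy)^{-u}\dd u$ against $\Phi(y)$
  and let $z\to-2\pi i\xi$ from the right half-plane. The rapid decay of
  $\tilde\Phi$ justifies the limit.
\end{proof}

\subsection{Mean square of quadratic $L$-functions}

Let $\mathcal X(D)$ be the set of real primitive characters of conductor at most
$D$, the trivial character included.

\begin{lemma}\label{lemma:moment}
  For fixed $\sigma\in[1/2,3/4]$ and all $D,V\ge1$,
  \[
    \sum_{\chi\in\mathcal X(D)}\int_{-V}^V|L(\sigma+it,\chi)|^2\dd t
    \ll (DV)^{1+\varepsilon}.
  \]
\end{lemma}

\begin{proof}
  On the critical line this is due to Jutila \cite{Jutila75}. For any $\sigma$ in
  the stated range, the approximate functional equation reduces the claim to the
  same bound for polynomials $\sum_{m\asymp N}a_m\chi(m)m^{-it}$ with
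  $N\ll(DV)^{1/2+\varepsilon}$ and $a_m\ll N^{-1/2}$ independent of $\chi$ and
  $t$. If $D\le V$, apply the mean value theorem for Dirichlet polynomials to
  each $\chi$. If $D>V$, apply for each $t$ Heath-Brown's inequality
  \cite[Corollary 2]{HB}, in the form
  \[
    \sum_{\chi\in\mathcal X(D)}\Big|\sum_{m\le N}a_m\chi(m)\Big|^2
    \ll (DN)^\varepsilon(D+N)\,N\max_m|a_m|^2. \qedhere
  \]
\end{proof}

\section{Proof of Theorem \ref{thm:classes}}\label{sec:proof}

Let $X$ be large and $1\le K\le X$. A smooth function $F$ supported on
$y\asymp X$ has \emph{scale} $K$ if $\int|F^{(j)}|\ll_jK^{1-j}$ for all $j\ge1$.
A \emph{bump of width} $K$ is a smooth function $W$, supported on an interval of
length $O(K)$ on which $y\asymp X$, with $W^{(j)}\ll_jK^{-j}$ for all $j\ge0$.
Every bump of width $K$ has scale $K$.

\begin{proposition}\label{prop:main}
  \leavevmode
  \begin{itemize}
    \item[(i)] If $F$ has scale $K$, then
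    \[
      \sumb\Sg(n)^2F(n)=\frac c8\tilde F(1)-\frac{3\log2}{\pi^3\sigma_b}\tilde F(1/2)
      +O\big(X^\varepsilon(X/K)^{1/2}\big).
    \]
    \item[(ii)] If $W$ is a bump of width $K$ with $X^{1/4}\le K\le X^{1/2}$, then
    \[
      \sumb\Sg(n)^2W(n)=\frac c8\tilde W(1)+O(X^{1/4+\varepsilon}).
    \]
  \end{itemize}
\end{proposition}

The two parts are proved in \S\ref{subsec:long} and \S\ref{subsec:short}.

\begin{proof}[Proof of Theorem \ref{thm:classes}, given Proposition \ref{prop:main}]
  Fix a smooth function $\rho$ equal to $0$ on $(-\infty,-1]$ and to $1$ on
  $[1,\infty)$. Put
  \[
    F_K(y)=\rho\Big(\frac{y-X}K\Big)-\rho\Big(\frac{y-2X}K\Big),
    \qquad K_j=2^{-j}X^{1/2},
  \]
  and let $J$ be the largest integer with $K_J\ge X^{1/4}$. The function
  $F_{K_0}$ has scale $X^{1/2}$, and we apply (i) to it. For $0\le j<J$ the
  difference $F_{K_{j+1}}-F_{K_j}$ is a sum of two bumps of width $K_j$, and we
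  apply (ii) to these. The function $F_{K_J}$ agrees with the indicator of
  $(X,2X]$ outside two intervals of length $O(X^{1/4})$, on which we use
  $\Sg(n)\ll n^\varepsilon$. Since
  $\tilde F_{K_0}(1/2)=\int_X^{2X}y^{-1/2}\dd y+O(1)$, we find
  \[
    \sum_{\substack{X<n\le2X\\ n\equiv b\,(8)}}\Sg(n)^2
    =\int_X^{2X}\Big(\frac c8-\frac{3\log2}{\pi^3\sigma_b}\,y^{-1/2}\Big)\dd y
    +O(X^{1/4+\varepsilon}).
  \]
  Now sum over $X=x/2,x/4,\dots$.
\end{proof}

\subsection{The long sum}\label{subsec:long}

We prove Proposition \ref{prop:main} (i). Put $T=X/K$.

\subsubsection{Passing to the dual sum}
For odd $f_1,f_2$ write $f=[f_1,f_2]$ and $g_i=f/f_i$, so that $(g_1,g_2)=1$.
Square \eqref{eqn:cnf} and put $n=f^2m$. As $f^2\equiv1\pmod8$, this gives
\begin{equation}\label{eqn:fsum}
  \sumb\Sg(n)^2F(n)=\frac{64}{\pi^4}
  \sum_{\substack{f_1,f_2\ \mathrm{odd}\\ f\ll X^{1/2}}}\frac{\mathcal A(f_1,f_2)}{f_1f_2},
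\end{equation}
where
\[
  \mathcal A(f_1,f_2):=\sum_{m\equiv b\,(8)}L(mg_1^2)L(mg_2^2)\Phi(m),
  \qquad \Phi(y):=F(f^2y).
\]
Fix $f_1,f_2$ for now. Integration by parts shows that, in any fixed vertical
strip,
\begin{equation}\label{eqn:Phi}
  \tilde\Phi(\sigma+it)\ll_A\frac{(X/f^2)^{\sigma}}{1+|t|}\Big(1+\frac{|t|}T\Big)^{-A}.
\end{equation}

Let $\tau(q)$ count the factorizations $q=q_1q_2$ with $(q_i,g_i)=1$. This
function is multiplicative, with $\tau(p^j)=j+1$ if $p\nmid g_1g_2$ and
$\tau(p^j)=1$ otherwise. Take $M=X^4$. Write $e^{-q/M}$ as the inverse Mellin
transform of $\Gamma(v)$, move to $\Re v=-1/2$, and use the convexity bound for
the two $L$-functions, whose characters are non-principal. For $m\ll X$ this yields
\[
  L(mg_1^2)L(mg_2^2)=\sum_q\frac{\tau(q)}q\js{-m}q e^{-q/M}
  +O(X^{1/2+\varepsilon}M^{-1/2}).
\]
The error contributes $O(1)$ to $\mathcal A(f_1,f_2)$. We insert the sum over $q$
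and apply Lemma \ref{lemma:poisson}.

By Lemma \ref{lemma:gauss}, the frequency $h=0$ sees only square $q$. It
contributes
\begin{equation}\label{eqn:zero}
  \frac18\,C(f_1,f_2)\,\tilde\Phi(1)+O(1),
  \qquad C(f_1,f_2):=\sum_{q=\square}\frac{\tau(q)\varphi(q)}{q^2}.
\end{equation}

For $h\ne0$ we expand in characters modulo $8$:
\[
  e\Big(-\frac{(1+bh)q}8\Big)=\sum_{\kappa\in\{\pm1,\pm2\}}t(\kappa,h)\js\kappa q,
  \quad
  t(\kappa,h)=\frac14\sum_{a=1,3,5,7}\js\kappa a e\Big(-\frac{(1+bh)a}8\Big).
\]
Fix a small $\eta>0$, and use \eqref{eqn:mellin} and the Mellin integral for
$e^{-q/M}$. The nonzero frequencies then contribute
\begin{multline}\label{eqn:dual}
  \frac{e(1/8)}{8(2\pi i)^2}\sum_{h\neq0}\sum_\kappa t(\kappa,h)
  \int_{(1+\eta)}\int_{(2)}\tilde\Phi(1-u)\Gamma(u)e^{\pi iu\sgn(h)/2}
  \Big(\frac4{\pi|h|}\Big)^u\\
  \times\Gamma\big(u+w-\tfrac32\big)M^{u+w-3/2}Z_{\kappa,h}(w)\dd w\dd u,
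\end{multline}
where
\[
  Z_{\kappa,h}(w):=\sum_q\js\kappa q\frac{\tau(q)G_h(q)}{q^{w+1/2}}.
\]
Everything converges absolutely, because $|G_h(q)|\le q$.

\subsubsection{Factorization of the dual sum}
Let $\chi_{\kappa h}$ be the primitive character attached to
$\mathbb Q(\sqrt{\kappa h})$. It is trivial exactly when $\kappa h$ is a square.
By Lemma \ref{lemma:gauss}, the Euler factor of $Z_{\kappa,h}$ at
$p\nmid g_1g_2h$ is $1+2\chi_{\kappa h}(p)p^{-w}$. At any odd prime with
$p^\alpha\,\|\,h$, the Euler factor is a polynomial in $p^{-w}$ of modulus at
most $(\alpha+2)^2$ for $\Re w\ge1/2$. Hence
\[
  Z_{\kappa,h}(w)=L(w,\chi_{\kappa h})^2\,R_{\kappa,h}(w),
\]
where $R_{\kappa,h}$ is holomorphic and $O_\eta((X|h|)^{\eta/2})$ for
$\Re w\ge1/2+\eta$.

Move the $w$-integral in \eqref{eqn:dual} to $\Re w=1/2+\eta$. On the new line
we have $|M^{u+w-3/2}|=X^{8\eta}$, and $\Gamma(u+w-\frac32)$ decays exponentially in
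$|\Im u+\Im w|$. By \eqref{eqn:Phi} and Stirling's formula, the new integrals
are in total
\[
  \ll X^{9\eta}\sum_\kappa\sum_{h\ne0}\frac1{|h|^{1+\eta/2}}
  \int_{\mathbb R}\frac{|L(\frac12+\eta+it,\chi_{\kappa h})|^2}
  {(1+|t|)^{1/2-\eta}(1+|t|/T)^2}\dd t .
\]
Write $h=h_0l^2$ with $h_0$ squarefree, split $h_0$ and $t$ dyadically, and
apply Lemma \ref{lemma:moment}. The last display is then
\begin{equation}\label{eqn:dualbound}
  \ll X^{9\eta}T^{1/2+2\eta}.
\end{equation}

\subsubsection{The polar terms}
We crossed a pole at $w=1$ only when $\kappa h$ is a square. In that case
$h=\pm2^\nu l^2$ with $l$ odd, $\kappa$ is determined by the sign and the parity
of $\nu$, and $Z_{\kappa,h}=Z_{1,l^2}$. The number $t(\kappa,h)$ does not depend
on $l$. For the plus sign we call it $t_\nu$, and we have
\[
  t_\nu=\frac14\,c_8(1+2^\nu b)\quad(\nu\text{ even}),\qquad
  t_\nu=\frac1{\sqrt2}\js2{1+2^\nu b}\quad(\nu\text{ odd}).
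\]
For the minus sign it equals $-i\,\overline{t_\nu}=-it_\nu$, because
$\js{-1}a e(-a/8)=-i\,e(a/8)$ for odd $a$. Summing over $\nu$, we obtain for
$\Re u>0$
\[
  \Theta(u):=\sum_{\nu\ge0}\frac{t_\nu}{2^{\nu u}}
  =\frac{2^{-u-1/2}}{1-2^{-2u}}-
  \begin{cases}2^{1/2-u},&b=1,2,5,6,\\ 1,&b=3.\end{cases}
\]
In both cases
\begin{equation}\label{eqn:Theta}
  \Theta(1/2)=0,\qquad\Theta'(1/2)=-\frac{3\log2}{\sigma_b}.
\end{equation}

For the sum over $l$, Lemma \ref{lemma:gauss} gives
\[
  \sum_{l\ \mathrm{odd}}\frac{Z_{1,l^2}(w)}{l^{2u}}=\zeta_2(2u)\,\zeta_2(w)^2\,U(u,w),
  \qquad U(u,w):=\prod_p(1-p^{-w})^2E_p(u,w),
\]
where, with $y=p^{1-2u-2w}$,
\[
  E_p(u,w)=1+\Big(1-\frac1p\Big)\sum_{j\ge1}\tau(p^{2j})y^j
  +\frac{1-p^{-2u}}{p^w}\sum_{j\ge0}\tau(p^{2j+1})y^j .
\]
Suppose that $\Re u\ge1/4$ and $|w-1|\le1/8$. Then the factors of $U$ are
$1+O(p^{-5/4})$ for $p\nmid g_1g_2$, and bounded otherwise. So $U$ is
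holomorphic and $O(X^\varepsilon)$ in this region.

Now $e(1/8)(e^{\pi iu/2}-ie^{-\pi iu/2})=2\cos(\frac{\pi u}2+\frac\pi4)$, so the
residues at $w=1$ add up to
\begin{equation}\label{eqn:polar}
  \frac1{(2\pi i)^2}\oint_{|w-1|=\frac1{100}}\int_{(1+\eta)}
  \tilde\Phi(1-u)\,\mathcal G(u,w)\,\Gamma\big(u+w-\tfrac32\big)M^{u+w-3/2}\dd u\dd w,
\end{equation}
where $\mathcal G(u,w)=\gamma(u)\Theta(u)\zeta_2(w)^2U(u,w)$ and
\[
  \gamma(u):=\frac14\Big(\frac4\pi\Big)^u\Gamma(u)
  \cos\Big(\frac{\pi u}2+\frac\pi4\Big)\zeta_2(2u).
\]
The zero of the cosine cancels the pole of $\zeta_2(2u)$. Thus $\gamma$ is
holomorphic for $\Re u>0$, with polynomial growth in vertical strips, and
$\gamma(1/2)=-\pi/16$.

Move the $u$-integral to $\Re u=1/4$. The only pole crossed is at $u=3/2-w$, and
the new integral is $O(X^{3/4+\varepsilon}M^{-6/25})=O(1)$. By
\eqref{eqn:Theta} and $\zeta_2(w)\sim\frac1{2(w-1)}$, the expression
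\eqref{eqn:polar} is, up to $O(1)$,
\begin{equation}\label{eqn:residue}
  \operatorname*{Res}_{w=1}\ \tilde\Phi\big(w-\tfrac12\big)\,\mathcal G\big(\tfrac32-w,w\big)
  =-\frac{3\pi\log2}{64\sigma_b}\,D(f_1,f_2)\,\tilde\Phi(1/2),
\end{equation}
where $D(f_1,f_2):=U(1/2,1)$.

\subsubsection{Proof of Proposition \ref{prop:main} (i)}
We have $\tilde\Phi(s)=f^{-2s}\tilde F(s)$. Combining \eqref{eqn:zero},
\eqref{eqn:dualbound} and \eqref{eqn:residue} therefore gives
\[
  \mathcal A(f_1,f_2)=\frac{C(f_1,f_2)}{8f^2}\tilde F(1)
  -\frac{3\pi\log2}{64\sigma_b}\,\frac{D(f_1,f_2)}f\tilde F(1/2)
  +O(X^\varepsilon T^{1/2}).
\]
Insert this in \eqref{eqn:fsum}. The error terms total
$O(X^\varepsilon T^{1/2})$. Both $C$ and $D$ are Euler products, and with $z=1/p$
their factors at $p$ are as follows:
\[
  \renewcommand{\arraystretch}{2.2}
  \begin{array}{c|c|c}
    & p\nmid g_1g_2 & p\mid g_1g_2\\ \hline
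    C & z+\dfrac{1+z^2}{(1-z)(1+z)^2} & \dfrac{1+z+z^2}{1+z}\\
    D & (1-z)^2\Big(z+\dfrac1{1-z}\Big) & (1-z)^2(1+z)
  \end{array}
\]
In particular $C,D\ll1$. There are $d(f^2)$ pairs with $[f_1,f_2]=f$, and each
has $f_1f_2\ge f$. Hence extending the main terms to all odd $f_1,f_2$ costs
$O(X^\varepsilon)$.

Note that $p\mid g_1g_2$ exactly when $f_1$ and $f_2$ have different valuations
at $p$. Summing the geometric series, we get
\begin{align*}
  \sum_{f_1,f_2}\frac{C(f_1,f_2)}{f_1f_2f^2}
  &=\prod_p\frac1{1-z^4}\Big(z+\frac{1+z^2}{(1-z)(1+z)^2}+\frac{2z^3}{1-z^2}\Big)\\
  &=\prod_p\frac{1-z^3}{(1-z^2)^3}=\frac{\zeta_2(2)^3}{\zeta_2(3)}=\frac{\pi^4}{64}\,c,\\
  \sum_{f_1,f_2}\frac{D(f_1,f_2)}{f_1f_2f}
  &=\prod_p\frac{(1-z)^2}{1-z^3}\Big(z+\frac1{1-z}+\frac{2z^2}{1-z}\Big)=1 .
\end{align*}
These values give the two main terms in (i). \qed

\subsection{The short sums}\label{subsec:short}

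We now deduce part (ii) of Proposition \ref{prop:main} from part (i). Let
$S(a,q)=\sum_{v\bmod q}e(av^2/q)$, so that $|S(a,q)|=\sqrt q$ for $(a,q)=1$.
Define
\[
  A(q,n):=\frac1{q^3}\sum_{\substack{a\bmod q\\(a,q)=1}}S(a,q)^3e\Big(-\frac{an}q\Big),
  \qquad
  \Sg_Y(n):=\sum_{q\le Y}A(q,n),\qquad c(Y):=\sum_{q\le Y}\frac{\varphi(q)}{q^3}.
\]
These quantities are real, and $0\le c-c(Y)\ll1/Y$ for $Y\ge1$.

\subsubsection{The square of the truncated series}

\begin{lemma}\label{lemma:square}
  Let $W$ have compact support and total variation $O(1)$. For $0\le Y\le Z$ and
  $Z\ge1$,
  \[
    \sumb\big(\Sg_Z(n)-\Sg_Y(n)\big)^2W(n)
    =\frac{c(Z)-c(Y)}8\int_{\mathbb R} W(y)\dd y+O(Z\log2Z).
  \]
\end{lemma}

\begin{proof}
  Expand $|\Sg_Z-\Sg_Y|^2$ as a sum over pairs of reduced fractions
  $a/q,\,a'/q'$. The diagonal gives the main term with error $O(1)$. Off the
  diagonal, partial summation bounds the sum over $n$ by
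  $O(\|8(a/q-a'/q')\|^{-1})$, where $\|\cdot\|$ is the distance to the nearest
  integer. For fixed $q,q'$ the number $8(a/q-a'/q')$ is a nonzero multiple of
  $1/[q,q']$ modulo $1$, and it takes each value at most $(q,q')$ times. The
  off-diagonal terms are therefore
  \[
    \ll\sum_{q,q'\le Z}(qq')^{-3/2}\,qq'\log2Z\ll Z\log2Z. \qedhere
  \]
\end{proof}

\subsubsection{The mixed sum}

\begin{lemma}\label{lemma:mixed}
  Let $W$ be a bump of width $K\le X^{1/2}$, and let $q\le X$. Then
  \[
    \sumb\Sg(n)A(q,n)W(n)=\frac{\varphi(q)}{8q^3}\tilde W(1)
    +O\Big(\frac{X^{1/2+\varepsilon}}K\Big).
  \]
\end{lemma}

\begin{proof}
  Let $\psi(\mathbf v)=A(q,|\mathbf v|^2)$ if $|\mathbf v|^2\equiv b\pmod8$, and
  $\psi(\mathbf v)=0$ otherwise. By \eqref{eqn:defS} and Poisson summation on
  $\mathbb Z^3$ modulo $8q$, the left side equals
  \[
    \frac1{2\pi\sigma_b}\sum_{\mathbf v\in\mathbb Z^3}\psi(\mathbf v)
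    \frac{W(|\mathbf v|^2)}{|\mathbf v|}
    =\frac1{2\pi\sigma_b}\sum_{\mathbf k\in\mathbb Z^3}\psi^*(\mathbf k)\,
    \mathcal W\Big(\frac{|\mathbf k|}{8q}\Big).
  \]
  Here
  \[
    \psi^*(\mathbf k)=\frac1{(8q)^3}\sum_{\mathbf v\bmod8q}\psi(\mathbf v)
    e\Big(\frac{\mathbf k\cdot\mathbf v}{8q}\Big),\qquad
    \mathcal W(\xi)=\frac2\xi\int_0^\infty W(r^2)\sin(2\pi\xi r)\dd r,
  \]
  and $\mathcal W(0)=2\pi\tilde W(1)$.

  The coefficient $\psi^*(\mathbf k)$ is the product of a factor modulo $8$ and a
  factor modulo $q$. The first has modulus at most $1$, and equals $\sigma_b/8$
  when $\mathbf k=\mathbf 0$. Completing the square in each coordinate, we find
  that the second is
  \[
    \frac1{q^6}\sum_{\substack{a\bmod q\\(a,q)=1}}S(a,q)^3S(-a,q)^3\,
    e\Big(\frac{\overline{256a}\,|\mathbf k|^2}q\Big)=\frac{c_q(|\mathbf k|^2)}{q^3}.
  \]
  Thus $\mathbf k=\mathbf 0$ gives the main term.

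  Put $\delta=KX^{-1/2}\le1$. The function $r\mapsto W(r^2)$ is supported on an
  interval of length $O(\delta)$, and its $j$th derivative is $O(\delta^{-j})$.
  Hence $\mathcal W(\xi)\ll\delta\xi^{-1}(1+\delta\xi)^{-4}$. We use
  $r_3(m)\ll m^{1/2+\varepsilon}$, $|c_q(m)|\le(m,q)$ and
  $\sum_{m\le N}(m,q)\le d(q)N$. The nonzero frequencies then contribute
  \[
    \ll\frac\delta{q^2}\sum_{m\ge1}m^\varepsilon(m,q)
    \Big(1+\frac{\delta^2m}{q^2}\Big)^{-2}\ll\frac{X^\varepsilon}\delta. \qedhere
  \]
\end{proof}

\subsubsection{The variance}
Write $\Sg^2=(\Sg-\Sg_Y)^2+2\Sg\,\Sg_Y-\Sg_Y^2$. Let $W$ be a bump of width
$K\le X^{1/2}$, and let $1\le Y\le X$. Lemmas \ref{lemma:square} and
\ref{lemma:mixed}, together with $c-c(Y)\ll1/Y$, give
\begin{multline}\label{eqn:identity}
  \sumb\Sg(n)^2W(n)-\frac c8\tilde W(1)\\
  =\sumb\big(\Sg(n)-\Sg_Y(n)\big)^2W(n)
  +O\Big(\frac KY+\frac{YX^{1/2+\varepsilon}}K\Big).
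\end{multline}
We use this relation twice. At width $X^{1/2}$ its left side is known, and it
bounds the variance on the right. By positivity this bound passes to shorter
intervals, where the relation can be read in the other direction.

\begin{lemma}\label{lemma:variance}
  Let $1\le K\le X^{1/2}$, and let $I$ be an interval of length $O(K)$ on which
  $y\asymp X$. For $1\le Y\le X^{1/4}$,
  \[
    \sum_{\substack{n\in I\\ n\equiv b\,(8)}}\big(\Sg(n)-\Sg_Y(n)\big)^2
    \ll\frac KY+X^{1/4+\varepsilon}.
  \]
\end{lemma}

\begin{proof}
  Put $Z=X^{1/4}$. Choose a bump $W_0\ge0$ of width $X^{1/2}$ with $W_0\ge1$ on
  $I$. Since $\tilde W_0(1/2)\ll1$, Proposition \ref{prop:main} (i) shows that
  the left side of \eqref{eqn:identity} is $O(X^{1/4+\varepsilon})$ for $W=W_0$.
  Applying \eqref{eqn:identity} with width $X^{1/2}$ and truncation $Z$, we obtain
  \[
    \sum_{\substack{n\in I\\ n\equiv b\,(8)}}\big(\Sg(n)-\Sg_Z(n)\big)^2
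    \le\sumb\big(\Sg(n)-\Sg_Z(n)\big)^2W_0(n)\ll X^{1/4+\varepsilon}.
  \]
  Lemma \ref{lemma:square}, applied to the indicator function of $I$, gives
  \[
    \sum_{\substack{n\in I\\ n\equiv b\,(8)}}\big(\Sg_Z(n)-\Sg_Y(n)\big)^2
    \ll\frac KY+Z\log2Z .
  \]
  The lemma follows from these two bounds and the triangle inequality.
\end{proof}

\subsubsection{Proof of Proposition \ref{prop:main} (ii)}
Take $Y=KX^{-1/4}$, which lies in $[1,X^{1/4}]$. Then
\[
  \frac KY=\frac{YX^{1/2}}K=X^{1/4}.
\]
By Lemma \ref{lemma:variance}, the whole right side of \eqref{eqn:identity} is
$O(X^{1/4+\varepsilon})$. \qed

\section{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:planes}}
\label{sec:deduce}

By \eqref{eqn:defS}, Theorem \ref{thm:classes} and partial summation,
\begin{equation}\label{eqn:r3classes}
  \sum_{\substack{n\le x\\ n\equiv b\,(8)}}r_3(n)^2
  =\frac{\pi^4\sigma_b^2}{28\zeta(3)}\,x^2-\frac{8\sigma_b\log2}\pi\,x^{3/2}
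  +O(x^{5/4+\varepsilon}).
\end{equation}
For $\varepsilon<1/4$ this also holds, trivially, when $0<x<1$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
  Since $r_3(4n)=r_3(n)$, we sum \eqref{eqn:r3classes} over $b$ and over the
  arguments $x/4^a$ with $a\ge0$. We have
  \[
    \sum_b\sigma_b^2=10,\qquad\sum_b\sigma_b=7,\qquad
    \sum_{a\ge0}16^{-a}=\frac{16}{15},\qquad\sum_{a\ge0}8^{-a}=\frac87 .
  \]
  The coefficients of $x^2$ and $x^{3/2}$ are therefore $8\pi^4/(21\zeta(3))$ and
  $-(64\log2)/\pi$, and the error terms add up to $O(x^{5/4+\varepsilon})$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:planes}]
  In Pl\"ucker coordinates, rational planes correspond to pairs
  $\pm(\mathbf a,\mathbf a')$ of primitive vectors in
  $\mathbb Z^3\times\mathbb Z^3$ with $\mathbf a\cdot\mathbf a'=0$. The square of
  the height is $n=|\mathbf a|^2+|\mathbf a'|^2$. Let $N(x)$ count all solutions
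  of $\mathbf a\cdot\mathbf a'=0$ with $1\le n\le x$, primitive or not.

  Klein's substitution $\mathbf u=\mathbf a+\mathbf a'$,
  $\mathbf v=\mathbf a-\mathbf a'$ (see \cite{AEW}) matches these solutions with
  the pairs satisfying $|\mathbf u|^2=|\mathbf v|^2=n$ and
  $\mathbf u\equiv\mathbf v\pmod2$. A vector with $|\mathbf u|^2=n$ has exactly
  $n\bmod4$ odd coordinates. So there are $r_3(n)^2$ such pairs when
  $n\equiv0,3\pmod4$, and $r_3(n)^2/3$ when $n\equiv1,2\pmod4$. Theorem
  \ref{thm:main} and \eqref{eqn:r3classes} now give, for all $x>0$,
  \[
    N(x)=\mathcal S(x)-\frac23\sum_{\substack{n\le x\\ n\equiv1,2\,(4)}}r_3(n)^2
    =\frac{\pi^4}{6\zeta(3)}\,x^2-\frac{32\log2}\pi\,x^{3/2}+O(x^{5/4+\varepsilon}).
  \]
  Finally $P(B)=\frac12\sum_{k\ge1}\mu(k)N(B^2/k^2)$ and $\zeta(4)=\pi^4/90$,
  which gives the stated formula.
\end{proof}

\end{document}
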